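\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\P{{\mathbb P}}
\def\X{{\mathfrak X}}
\def\Kb{{\overline{K}}}
\def\Fb{{\overline{F}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Weight-monodromy conjecture and regular models]
{Weight-monodromy conjecture for certain threefolds with regular models}
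\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Ito proved the weight-monodromy conjecture for a threefold in mixed
characteristic with a projective strictly semistable model, provided that
divisors span the second cohomology of each component of the special fiber.
We remove the projectivity assumption, and we replace semistable models by
regular ones. Over a $p$-adic field, the conjecture holds under the same
condition on the components if a regular proper model is semistable outside
finitely many points. For an arbitrary regular proper model, it holds on the
part of the cohomology where inertia is unipotent. These results come from a
theorem which assumes nothing on the dimension or on the special fiber:
the cokernel of the specialization map to the inertia invariants of $H^3$ is a
subquotient of the space of transcendental classes of degree $2$ on the
components, taken modulo those which extend to the special fiber.
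We also remove projectivity from the $p$-adic version of Ito's theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

Throughout, $K$ is a complete discretely valued field of characteristic $0$,
with valuation ring $\O_K$, uniformizer $\pi$, perfect residue field $F$ of
characteristic $p>0$, and inertia group $I_K$. We fix a prime $l\neq p$.
For a proper smooth variety $X$ over $K$, the space $V=H^w(X_{\Kb},\Q_l)$
has a monodromy operator $N$, a monodromy filtration $M$ and a weight
filtration $W$ (see \S\ref{SectionFiltration}). Deligne predicted the following.

\begin{conj}[Weight-monodromy conjecture]
\label{WMC}
For all $w$ and $i$, the subspaces $M_iV$ and $W_{w+i}V$ are equal.
\end{conj}

Ito \cite[Theorem 1.2]{Ito} proved this for a threefold with a
\emph{projective strictly semistable} model, under the condition that the Picard
number $\rho$ equals the Betti number $b_2$ for each component of the special
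fiber. Threefolds are not known to have potentially semistable reduction, and an
alteration introduces new components over which one has no control.
It is therefore desirable to have a criterion which applies to a model as it is given.

By a \emph{regular model} of $X$ we mean a regular scheme $\X$, proper and flat
over $\O_K$, with generic fiber $X$. Its geometric special fiber $Y=\X_{\Fb}$
may be nonreduced and arbitrarily singular. Let $X_1,\dots,X_m$ be the
irreducible components of $Y$, with their reduced structure.
Each has a birational invariant $T(X_i)$, the transcendental part of $H^2$
(Definition \ref{DefT}). If $\widetilde X_i$ is a proper smooth variety birational
to $X_i$, then
$$ T(X_i)=H^2(\widetilde X_i,\Q_l(1))\big/NS(\widetilde X_i)\otimes\Q_l . $$
In dimension $3$ such an $\widetilde X_i$ always exists \cite{CP}. We put
$$ T(\X):=\Coker\Big(H^2(Y,\Q_l(1))\longrightarrow\bigoplus_{i=1}^m T(X_i)\Big). $$
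We say that $\X$ is \emph{semistable} at a point if, \'etale locally there, it is
smooth over some $\O_K[t_1,\dots,t_r]/(t_1\cdots t_r-\pi)$.
Let $V^u\subset V$ be the largest subrepresentation on which $I_K$ is unipotent.

\begin{thm}
\label{MainTheorem}
Let $X$ be a proper smooth threefold over $K$, and $\X$ a regular model of $X$.
Consider the following conditions.
\begin{enumerate}
\item Either $I_K$ is unipotent on $H^3(X_{\Kb},\Q_l)$, or $F$ is finite and
$\X$ is semistable outside finitely many closed points.
\item $T(\X)=0$. This holds if $\rho(\widetilde X_i)=b_2(\widetilde X_i)$ for all $i$.
\end{enumerate}
Under {\rm (1)} and {\rm (2)}, Conjecture \ref{WMC} is true for $X$.
Under {\rm (2)} alone, $M_iV^u=W_{w+i}V^u$ for all $w$ and $i$.
\end{thm}

A semistable model satisfies (1). Hence Theorem \ref{MainTheorem} contains Ito's
theorem, and shows that neither projectivity nor strictness is needed in it.
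A $p$-adic statement is given in Theorem \ref{MainTheoremPadic}.

We deduce Theorem \ref{MainTheorem} from a result on the specialization map
$$ \spe:H^3(Y,\Q_l)\longrightarrow H^3(X_{\Kb},\Q_l)^{I_K}. $$
The local invariant cycle conjecture asserts that this map is surjective for
every regular model (cf.\ \cite{Illusie}).

\begin{thm}
\label{TheoremBound}
Let $X$ be a proper smooth variety over $K$ of any dimension $n\geq3$, and $\X$
any regular model of $X$. Then $(\Coker\spe)(2)$ is a subquotient of $T(\X)$ as a
representation of $\Gal(\Fb/F)$. In particular, $\spe$ is surjective if $T(\X)=0$.
If $n=w=3$, then
$$ \dim\Ker\big(N:\Gr^W_4V^u\to\Gr^W_2V^u\big)\ \leq\ \dim T(\X)\ \leq\
   \sum_i\big(b_2(\widetilde X_i)-\rho(\widetilde X_i)\big). $$
\end{thm}

Apart from \cite{Ito}, the established cases of Conjecture \ref{WMC} include
the following.
\begin{enumerate}
\item Its analogue in equal characteristic (\cite{WeilII}, \cite{ItoEqual}).
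\item Varieties of dimension at most $2$ (\cite{RZ}, with \cite{deJong}).
\item Varieties uniformized by Drinfeld upper half spaces (\cite{ItoUnif}).
\item Set-theoretic complete intersections in projective smooth toric varieties
over $p$-adic fields (\cite{Scholze}; see \cite{BKV} for $p$-adic cohomology).
\item Hyper-K\"ahler varieties (\cite{ItoZou}).
\end{enumerate}
Hansen and Zavyalov \cite{HZ} proved a local version, for the complex of nearby
cycles. We do not prove Conjecture \ref{WMC} for all threefolds:
when $T(\X)\neq0$, our method bounds the possible failure on $V^u$ but does
not exclude it.

As in \cite{Ito}, positivity comes from the Hodge index theorem. The difference
is that we apply it to one cohomology class at a time. An invariant class in
$H^3$ has a boundary supported on the special fiber. If $T(\X)=0$, we can arrange
that this boundary is a combination of algebraic cycles. Since $\X$ is regular,
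it stays algebraic after pull-back to a projective semistable alteration,
whatever the components of that alteration may be. We apply the Hodge index
theorem there and push the conclusion back down. The relation between invariant
cycles and intersection theory on the special fiber goes back to
Bloch, Gillet and Soul\'e \cite{BGS}. The part of $H^3$ on which inertia is not
unipotent is treated by the theorem of \cite{HZ}.

\begin{ex}
Let $F$ be finite, and let $\mathfrak Z$ be a projective strictly semistable
scheme of relative dimension $3$ whose special fiber has rational components,
such as a model from \cite{ItoUnif}. Let $\mathcal L$ be sufficiently ample, and
let $s$ be a general section of $\mathcal L^p$, defined after an unramified
extension of $K$. Let $\X\to\mathfrak Z$ be the cover $z^p=s$.
Its generic fiber is smooth. It is semistable except over the finitely many
points at which $s$ is critical along a stratum, and it is not semistable over a
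quadruple point. Over a point with maximal ideal $\mathfrak m$, it is regular as
soon as $s$ is not a $p$-th power modulo $\mathfrak m^2$. For general $s$ this can
fail only at finitely many smooth points of the special fiber, where it is
achieved by adding a general multiple of $\pi$ to $s$.
The components of $Y$ are purely inseparable covers of rational varieties.
They are thus unirational, and $T(X_i)=0$ by decomposition of the diagonal
\cite{BS}. So Theorem \ref{MainTheorem} applies to $\X$.
\end{ex}

\begin{rem}
Projectivity cannot be removed by an argument which sees only the special fiber.
The product of $\P^1$ with the rigid Hopf surface $(\mathbb A^2\setminus0)/\pi^{3\Z}$
has a proper strictly semistable formal model with rational components.
Its $H^1$ is a line of weight $0$, so the analogue of Conjecture \ref{WMC} fails.
In our proof, the algebraicity of $X$ enters through de Jong's theorem.
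\end{rem}

\section{Monodromy filtration and weight filtration}
\label{SectionFiltration}

Cohomology has coefficients in $\Q_l$ until \S\ref{SectionPadic}.
We omit Tate twists where the Galois action plays no role.

\subsection{Monodromy filtration}
Let $t_l:I_K\to\Z_l(1)$ be the tame character. On an open subgroup of $I_K$, the
action on $V$ is $\sigma\mapsto\exp(t_l(\sigma)N)$ with $N$ nilpotent.
The filtration $M$ is the finite increasing filtration determined by
$NM_i\subset M_{i-2}$ and $N^r:\Gr^M_r\cong\Gr^M_{-r}$ for $r\geq0$.
This definition applies to a nilpotent endomorphism in any abelian category.

The operators $\sigma\exp(-t_l(\sigma)N)$, for $\sigma\in I_K$, form a finite
group. Their average $e$ is a projector commuting with $\Gal(\Kb/K)$ and with $N$.
We have
$$ V^u=eV,\qquad V=V^u\oplus(1-e)V,\qquad V^{I_K}=V^u\cap\Ker N . $$

\subsection{Weight filtration}
Let $\X$ be an integral scheme, proper and flat over $\O_K$.
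By \cite[Theorem 6.5]{deJong}, there are a finite extension $K'/K$, an integral
projective strictly semistable $\O_{K'}$-scheme $\X'$, and a surjective
generically finite $\O_K$-morphism $f:\X'\to\X$.
We call $f$ a \emph{semistable alteration}.

The filtration $W$ comes from the weight spectral sequence if $X$ has a proper
strictly semistable model. In general it is induced from a semistable alteration.
We use the following standard consequences of the functoriality and duality of
that spectral sequence \cite[\S2]{Saito}.
The filtration $W$ is independent of choices and Galois stable, and
$NW_i\subset W_{i-2}$. It is respected by pull-back and push-forward along
alterations, and is self-dual under Poincar\'e duality.
If $F$ is finite, it is the filtration by Frobenius weights.

Conjecture \ref{WMC} thus says that all the maps
\begin{equation}
\label{Nr}
N^r:\Gr^W_{w+r}V\longrightarrow\Gr^W_{w-r}V\qquad(r\geq1)
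\end{equation}
are bijective.

\begin{rem}
\label{RemarkKnown}
For any proper smooth threefold, (\ref{Nr}) is bijective if $(r,w)\neq(1,3)$.
For projective strictly semistable models this is the argument of
\cite[2.13]{RZ}; see the first part of the proof of \cite[Proposition 4.1]{Ito},
which does not use the condition on Picard numbers. The general case follows
because $V$, with $W$ and $N$, is a direct summand of the cohomology of a
semistable alteration.
\end{rem}

\section{Weight spectral sequences}
\label{SectionWSS}

Let $\X$ be a projective strictly semistable model of relative dimension $n\geq3$.
Let $X^{(j)}$ be the disjoint union of the $j$-fold intersections of
$X_1,\dots,X_m$, and $a_j:X^{(j)}\to Y$ the natural map. Following \cite{Ito}, we write
$$ \rho:H^s(X^{(j)})\to H^s(X^{(j+1)}),\qquad
   \tau:H^s(X^{(j+1)})\to H^{s+2}(X^{(j)}) $$
for the alternating sum of restrictions and for its Poincar\'e adjoint.
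Let $L$ be the class of a very ample line bundle on $\X$.
A product of top degree on $X^{(j)}$ stands for the sum of its degrees on all components.

We recall the description of the weight spectral sequence by perverse sheaves
(\cite{Illusie}, \cite[\S2]{Saito}). The complex $\Psi=R\Psi\Q_l[n]$ is perverse
on $Y$, and $I_K$ acts on it unipotently through $t_l$.
The monodromy filtration $M_r=M_r\Psi$ satisfies
\begin{equation}
\label{Graded}
\Gr^M_r\Psi\cong\bigoplus_{k\geq\max\{0,-r\}}(a_{r+2k+1})_*\Q_l[n-r-2k].
\end{equation}
The associated spectral sequence is that of Rapoport and Zink:
$$ E_1^{-r,w+r}=\bigoplus_{k\geq\max\{0,-r\}}H^{w-r-2k}(X^{(r+2k+1)})
   \ \Longrightarrow\ H^w(X_{\Kb}). $$
Thus $W_{w+r}V$ is the image of $H^{w-n}(Y,M_r)$. Up to signs, the components of
$d_1$ are $\rho$ and $\tau$, and $N$ is the identity on the summands common to its
source and target. The sequence degenerates at $E_2$ for any $F$ \cite{Nakayama}.

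\begin{lem}
\label{LemmaDegeneration}
If $y\in H^q(Y,M_k)$ vanishes in $H^q(Y,\Psi)$, then it vanishes in $H^q(Y,M_{k+1})$.
\end{lem}

\begin{proof}
Suppose that $y$ vanishes in $H^q(Y,M_{k+s})$ with $s\geq2$. Its image in
$H^q(Y,M_{k+s-1})$ is then the boundary $\delta u$ of some
$u\in H^{q-1}(Y,\Gr^M_{k+s}\Psi)$. Since $\delta u$ comes from $M_{k+s-2}$, we have
$d_1u=0$. By degeneration $u$ is a permanent cycle, which means that $\delta u=0$.
So we may replace $s$ by $s-1$, and continue down to $s=1$.
\end{proof}

The next lemma is proved by the method of \cite[2.13]{RZ}.
We include the argument because we need it in every dimension.

\begin{lem}
\label{LemmaTopWeights}
On $H^3(X_{\Kb})$ we have $\Ker N\subset W_4$.
\end{lem}

\begin{proof}
Since $W_6$ is the whole space, it suffices to show that $N^3$ is injective on
$E_2^{-3,6}$ and $N^2$ is injective on $E_2^{-2,5}$. Their kernels are contained in
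$\Ker\tau\cap\Img\rho$, taken in $H^0(X^{(4)})$ and $H^1(X^{(3)})$ respectively.
On either space, $\Ker\tau$ is orthogonal to $\Img\rho$ for the form
$(u,v)\mapsto L^{n-3}uv$. So it is enough that this form be nondegenerate on $\Img\rho$.

On $H^0(X^{(4)})$, the form and the subspace are defined over $\Q$, and the form
is positive definite. The space $H^1(X^{(3)})$ is the rational Tate module of the
Picard variety of $X^{(3)}$. Up to sign, the form is the Weil pairing of the
polarization obtained by restricting to smooth curves cut out by $L$.
The subspace $\Img\rho$ is the rational Tate module of an abelian subvariety,
and a polarization restricts to a polarization on it.
\end{proof}

\section{Classes supported on the special fiber}
\label{SectionSupport}

In this section $F$ is algebraically closed.

\begin{defn}
\label{DefT}
For an integral proper variety $Z$ over $F$, let
$\mathcal H(Z)=\varinjlim H^2(U,\Q_l(1))$, where $U$ runs over the dense open
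subsets. An alteration $g:Z'\to Z$ is finite and flat over a smooth dense open
subset, so it has a trace map $g_*:H^2(Z',\Q_l(1))\to\mathcal H(Z)$.
We let $T(Z)$ be the sum of the images of these maps, over all alterations with
$Z'$ proper and smooth.
\end{defn}

The image of $H^2(Z,\Q_l(1))$ in $\mathcal H(Z)$ lies in $T(Z)$, because
$g_*g^*=\deg g$. Suppose that $\widetilde Z$ is proper, smooth and birational to $Z$.
Any $Z'$ is dominated by a proper smooth alteration which maps to $\widetilde Z$.
Hence $T(Z)$ is the image of $H^2(\widetilde Z,\Q_l(1))$ in $\mathcal H(Z)$.
By purity, the kernel of this restriction map is spanned by divisor classes.
This gives the formula in \S\ref{SectionIntroduction}.

Now let $\X$ be any regular model, of relative dimension $n$.
We use Gabber's absolute purity theorem and his Gysin maps \cite{Riou}.
In particular, for a closed subset $Z\subset\X$ of codimension $\geq c$, the group
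$H^s_Z(\X)$ vanishes for $s<2c$, and $H^{2c}_Z(\X)$ has a basis indexed by the
components of codimension $c$. Consider the exact sequence
\begin{equation}
\label{Localization}
H^3(\X)\longrightarrow H^3(X)\stackrel{\partial}{\longrightarrow}
H^4_Y(\X)\longrightarrow H^4(\X).
\end{equation}
Here $H^*(\X)=H^*(Y)$ by proper base change. We write $\bar x$ for the image of
$x\in H^3(X)$ in $H^3(X_{\Kb})^{I_K}$. The map $x\mapsto\bar x$ is surjective, since
$I_K$ has $l$-cohomological dimension $1$.

Let $\cl(X_i)\in H^2_{X_i}(\X,\Q_l(1))$ be the class of the Cartier divisor $X_i$,
and $m_i$ its multiplicity in $Y$. Restricting to neighborhoods of the generic
points of $Y$, and inverting the cup product with $m_i\cl(X_i)$, we obtain
$$ \res:H^4_Y(\X,\Q_l(2))\longrightarrow\bigoplus_i\mathcal H(X_i). $$
Its kernel is the sum of the images of the lines $H^4_Z(\X)$, where $Z\subset Y$ is
integral and of codimension $2$ in $\X$. We call the elements of this kernel
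\emph{algebraic}.

Let $\kappa\in H^1(X,\Q_l(1))$ be the Kummer class of $\pi$, with its sign chosen so
that its boundary is $\sum m_i\cl(X_i)$. For $c\in H^2(\X,\Q_l(1))$ we have
\begin{equation}
\label{Kummer}
\overline{\kappa\cup c}=0,\qquad
\partial(\kappa\cup c)=\sum_i m_i\cl(X_i)\cup c,\qquad
\res\partial(\kappa\cup c)=(c|_{X_i})_i .
\end{equation}

Suppose that $\X$ is connected, and let $f:\X'\to\X$ be a semistable alteration.
We mark the objects attached to $\X'$ with a prime. As $f$ is a projective morphism
between regular schemes of the same dimension, it has a Gysin map $Rf_*\Q_l\to\Q_l$.
So there are maps $f^*$ and $f_*$ between the sequences (\ref{Localization}) for $\X$
and $\X'$, and $f_*f^*=\deg f$ on $H^3(X)$. Moreover, for $x\in H^3(X)$ and $y\in H^3(X')$,
\begin{equation}
\label{Descent}
\bar y=\overline{f^*x}\quad\Longrightarrow\quad\overline{f_*y}=(\deg f)\,\bar x .
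\end{equation}
Indeed, $y-f^*x$ vanishes on all components of $X'\otimes_K\Kb$, since they are
conjugate, and $f_*$ commutes with extension of scalars to $\Kb$.

For a strictly semistable model we also have the map
$$ \gamma:H^2(X^{(1)},\Q_l(1))\longrightarrow H^4_Y(\X,\Q_l(2)),\qquad
   \gamma(a)=\sum_i a_i\cup\cl(X_i). $$
By purity, $H^2_Z(X_i)\cong H^4_Z(\X)$ for a prime divisor $Z\subset X_i$. So in this
case the algebraic classes are exactly the elements of $\gamma(NS(X^{(1)})\otimes\Q_l)$.

\begin{lem}
\label{LemmaFunctoriality}
Let $f:\X'\to\X$ be as above.
\begin{enumerate}
\item The image of $\res\circ f_*\circ\gamma'$ is contained in $\bigoplus_iT(X_i)$.
\item If $z\in H^4_Y(\X)$ is algebraic, then so is $f^*z\in H^4_{Y'}(\X')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in H^2(X'_j)$. If $f(X'_j)$ is not a component of $Y$, then
$f_*\gamma'(a)$ is supported in codimension $\geq2$ and is killed by $\res$.
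Otherwise $f$ induces an alteration $g:X'_j\to X_i$. By transitivity of Gysin
maps, $\res f_*\gamma'(a)=m_i^{-1}g_*a$, which lies in $T(X_i)$.

(2) The inverse image of a subset of codimension $2$ may contain a component
of $Y'$, so it is not enough to look at supports. We use the Chern character
with supports
$$ \ch^Z=\sum_k\ch^Z_k:K_0^Z(S)\longrightarrow\bigoplus_kH^{2k}_Z(S,\Q_l(k)) $$
on regular schemes $S$ (\cite{Gillet}, \cite{Deglise}). It is additive and
multiplicative, and it commutes with pull-back and with enlargement of supports.
For a principal Cartier divisor $D$ one has $\ch^D(\O_D)=\cl(D)$, with no terms of
higher degree.

Let $Z\subset Y$ be integral and of codimension $2$ in $\X$. Near its generic point,
$Z$ is a transversal intersection of two principal divisors $D_1,D_2$.
There $\ch_2^Z(\O_Z)=\cl(D_1)\cup\cl(D_2)$, which is nonzero by purity.
Hence $\ch_2^Z(\O_Z)$ spans $H^4_Z(\X)$, and we may assume that $z=\ch_2^Y(\O_Z)$.
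Note that $\O_Z$ is a perfect complex because $\X$ is regular.

Now $f^*z=\ch_2^{Y'}(Lf^*\O_Z)$. Let $U$ be a small neighborhood in $\X'$ of a
generic point of $Y'$, and let $D$ be the principal divisor $Y'\cap U$.
On $U$, each cohomology sheaf of $Lf^*\O_Z$ is an iterated extension of copies
of $\O_D$. So $f^*z|_U$ is a multiple of $\ch^D_2(\O_D)=0$. Thus $\res'f^*z=0$.
\end{proof}

\section{Proofs of Theorems \ref{MainTheorem} and \ref{TheoremBound}}
\label{SectionProof}

The proofs rest on two propositions. In both, $F$ is algebraically closed and
$\X$ is a projective strictly semistable model of relative dimension $n\geq3$.
Nothing is assumed about its components.

\begin{prop}
\label{PropLift}
Every element of $H^3(X_{\Kb})^{I_K}$ is of the form $\bar x$ for some
$x\in H^3(X)$ with $\partial x\in\Img\gamma$.
\end{prop}

\begin{prop}
\label{PropAlgebraic}
If $x\in H^3(X)$ and $\partial x$ is algebraic, then $\bar x\in\Img\spe$.
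\end{prop}

We first deduce the theorems, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{TheoremBound}]
Replace $K$ by the completion of its maximal unramified extension.
The model remains regular. Put
$$ E=\Big\{x\in H^3(X,\Q_l(2))\ \Big|\ \res\partial x\in\bigoplus_iT(X_i)\Big\}. $$
The maps $x\mapsto\res\partial x$ and $x\mapsto\bar x$ induce
$$ \alpha:E\longrightarrow T(\X),\qquad\beta:E\longrightarrow(\Coker\spe)(2). $$
They are canonical, hence equivariant for the Galois group of the original residue
field. We show that $\beta$ is surjective and that $\Ker\alpha\subset\Ker\beta$.
This exhibits $(\Coker\spe)(2)$ as a quotient of $\Img\alpha$.
For both statements we may assume that $\X$ is connected, and choose a semistable
alteration $f:\X'\to\X$.

Let $x\in H^3(X)$. By Proposition \ref{PropLift}, there is $y\in H^3(X')$ with
$\bar y=\overline{f^*x}$ and $\partial y\in\Img\gamma'$. Then $f_*y\in E$ by
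Lemma \ref{LemmaFunctoriality}(1), and $\overline{f_*y}=(\deg f)\bar x$ by
(\ref{Descent}). So $\beta$ is surjective.

Let $x\in\Ker\alpha$. By (\ref{Kummer}), we can subtract a class $\kappa\cup c$ from
$x$ so that $\res\partial x=0$, without changing $\bar x$. Then $\partial x$ is
algebraic, and so is $\partial f^*x$ by Lemma \ref{LemmaFunctoriality}(2).
Proposition \ref{PropAlgebraic} gives a class $y\in H^3(X')$ which extends to $\X'$
and satisfies $\bar y=\overline{f^*x}$. The class $f_*y$ extends to $\X$.
By (\ref{Descent}) we get $\bar x\in\Img\spe$, that is, $\beta(x)=0$.

Now let $n=w=3$, and let $R$ be the kernel of $N:\Gr^W_4V^u\to\Gr^W_2V^u$.
By Remark \ref{RemarkKnown}, the maps (\ref{Nr}) with $r=2,3$ are bijective on the
direct summand $V^u$. Their injectivity gives $V^{I_K}\subset W_4$, and their
surjectivity gives $W_1V^u\subset N(W_3V^u)$. By the second inclusion, any
$v\in W_4V^u$ with $Nv\in W_1$ is congruent modulo $W_3V^u$ to an element of
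$\Ker N$. So $V^{I_K}\to R$ is surjective.

We claim that this map kills $\Img\spe$, that is, $\Img\spe\subset W_3$.
This can be checked on $\X'$. There the morphism $\Q_l[n]\to\Psi$ is killed by $N$,
so it factors through $\Ker N\subset M_0$. Therefore
$\dim R\leq\dim\Coker\spe\leq\dim T(\X)$. The last inequality of the theorem follows
from the definition of $T(\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
By Remark \ref{RemarkKnown}, we need only consider (\ref{Nr}) for $(r,w)=(1,3)$.
Assume (2). By Theorem \ref{TheoremBound}, $N:\Gr^W_4V^u\to\Gr^W_2V^u$ is injective.
The projector $e$ is self-adjoint for the cup product, so Poincar\'e duality shows
that these two spaces have the same dimension. This proves the assertion on $V^u$,
and the theorem when $I_K$ is unipotent.

It remains to treat $(1-e)V$ when $F$ is finite and $\X$ is semistable outside a
finite set. The complex $\Psi=R\Psi\Q_l[3]$ is again perverse on $Y$, with a
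quasi-unipotent action of $I_K$ \cite{Illusie}. So $N$ and $e$ are defined on $\Psi$.
Hansen and Zavyalov \cite{HZ} prove that, over a finite extension of $\Q_p$, the
nearby cycles of any admissible formal scheme with smooth generic fiber are
monodromy-pure. For the completion of $\X$, this says that $\Gr^M_r\Psi$ is pure of
weight $3+r$ for all $r$. The same then holds for the direct summand $(1-e)\Psi$.

On the semistable locus $I_K$ is unipotent on $\Psi$. Hence $(1-e)\Psi$ has finite
support. The functor $H^0(Y,-)$ is exact on perverse sheaves with finite support, so
$$ \Gr^M_r\big((1-e)V\big)=H^0\big(Y,\Gr^M_r(1-e)\Psi\big). $$
This space is pure of weight $3+r$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLift}]
Let $i:Y\to\X$ and $j:X\to\X$ be the inclusions, and put
$$ \mathcal C=i^*Rj_*\Q_l[n],\qquad\mathcal D=Ri^!\Q_l[n+2]. $$
The map $\partial$ is obtained by applying $H^{3-n}(Y,-)$ to the boundary morphism
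$\mathcal C\to\mathcal D[-1]$. By purity, $\mathcal D$ is the Verdier dual of $\Q_l[n]$
on $Y$, so it lies in perverse degrees $\geq0$.

We have $\mathcal C=R\Gamma(I_K,\Psi)$. If $t_l(\sigma)$ generates $\Z_l(1)$, then
$\sigma-1$ differs from $N$ by an automorphism of $\Psi$. This gives a distinguished
triangle $\mathcal C\to\Psi\stackrel{N}{\to}\Psi$. Define $\mathcal C_1$ by a
distinguished triangle $\mathcal C_1\to M_1\stackrel{N}{\to}M_0$. The inclusions of
$M_1$ and $M_0$ in $\Psi$ extend to a morphism of triangles, which gives
$\mathcal C_1\to\mathcal C$.

Let $v\in H^3(X_{\Kb})^{I_K}$. By Lemma \ref{LemmaTopWeights}, $v$ is the image of some
$v_1\in H^{3-n}(Y,M_1)$. The class $Nv_1\in H^{3-n}(Y,M_{-1})$ maps to $Nv=0$.
By Lemma \ref{LemmaDegeneration}, it vanishes in $H^{3-n}(Y,M_0)$.
So $v_1$ lifts to $H^{3-n}(Y,\mathcal C_1)$. Let $x\in H^3(X)$ be the image of a lift.
Then $\bar x=v$.

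The complex $\mathcal C_1$ lies in perverse degrees $0$ and $1$. Since $NM_1=M_{-1}$,
its perverse cohomology in degree $1$ is $\Gr^M_0\Psi$. As $\mathcal D[-1]$ lies in
perverse degrees $\geq1$, the composite $\mathcal C_1\to\mathcal D[-1]$ factors through
$\phi[-1]$ for some $\phi:\Gr^M_0\Psi\to\mathcal D$. Hence $\partial x$ lies in the
image of $H^{2-n}(Y,\phi)$.

By (\ref{Graded}), $\Gr^M_0\Psi$ is a sum of complexes $\Q_{l,Z}[n-2k]$, where $Z$ is a
connected component of $X^{(2k+1)}$. By adjunction,
$$ \Hom(\Q_{l,Z}[n-2k],\mathcal D)=H^{2k+2}_Z(\X). $$
The codimension of $Z$ in $\X$ is $2k+1$, so this group is zero for $k\geq1$.
For $k=0$ and $Z=X_i$, it is spanned by $\cl(X_i)$. Therefore the image of
$H^{2-n}(Y,\phi)$ is contained in $\Img\gamma$.
\end{proof}

To prove Proposition \ref{PropAlgebraic}, put $A=X^{(1)}$ and $B=X^{(2)}$.
We need the identities
\begin{equation}
\label{Identities}
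\gamma(a)|_A=-\tau\rho a\quad(a\in H^2(A)),\qquad
\gamma(\tau b)=0\quad(b\in H^0(B)).
\end{equation}
For the first, let $\iota_j:X_j\cap X_k\to X_k$ be the inclusion.
Since $\sum_jX_j$ is a principal divisor,
$$ \gamma(a)|_{X_k}=\sum_{j\neq k}\iota_{j*}\big(a_j|_{X_j\cap X_k}-a_k|_{X_j\cap X_k}\big), $$
which is the $k$-th component of $-\tau\rho a$. For the second, let $Z$ be a
component of $X_j\cap X_k$. The classes of $Z$ on $X_j$ and on $X_k$ occur in
$\tau(1_Z)$ with opposite signs. Both are sent by $\gamma$ to the part of
$\cl(X_j)\cup\cl(X_k)$ supported on $Z$.

The following is a numerical form of \cite[Lemma 4.3]{Ito}; compare also \cite{BGS}.
We write $NS_\Q$ for $NS\otimes\Q$, and $H^0_\Q$ for the space of locally constant
$\Q$-valued functions.

\begin{lem}
\label{KeyLemma}
The radical $\mathcal R$ of the form $\langle a,a'\rangle=L^{n-3}\cdot\rho a\cdot\rho a'$
on $NS_\Q(A)$ is equal to $\Ker\rho+\tau H^0_\Q(B)$.
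\end{lem}

\begin{proof}
By (\ref{Identities}), $\tau\rho\tau=0$ on $H^0(B)$. So the right hand side is
contained in $\mathcal R$.

We use the Hodge index theorem in the following form. On a connected projective
smooth variety of dimension $d\geq2$, the form $L^{d-2}uv$ is negative definite on the
space of \emph{primitive} classes $u\in NS_\Q$, meaning those with $L^{d-1}u=0$.
A class on $A$ or $B$ is called primitive if it is so on every component.

Let $U$ be the space of primitive classes in $\tau H^0_\Q(B)$, and let $a\in\mathcal R$.
The form $L^{n-2}uv$ is definite on $U$. After subtracting an element of $U$ from $a$,
we may therefore assume that $L^{n-2}\cdot a\cdot u=0$ for all $u\in U$.
We show that then $\rho a=0$.

Write $\rho a=Lb+y$ with $b\in H^0_\Q(B)$ and $y$ primitive. For every $h\in H^0_\Q(A)$,
$$ 0=\langle a,Lh\rangle=L^{n-1}\cdot b\cdot\rho h=L^{n-1}\cdot\tau b\cdot h . $$
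Thus $\tau b$ is primitive, so it lies in $U$. It follows that
$$ 0=L^{n-2}\cdot a\cdot\tau b=L^{n-2}\cdot\rho a\cdot b=L^{n-1}\cdot b^2 . $$
As $L$ is ample, $b=0$. Finally $0=\langle a,a\rangle=L^{n-3}y^2$, and the Hodge index
theorem on $B$ gives $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAlgebraic}]
Write $\partial x=\gamma(a)$ with $a\in NS(A)\otimes\Q_l$. By (\ref{Localization}) and
(\ref{Identities}), $\tau\rho a=0$. So $a$ is orthogonal to $NS_\Q(A)$ for
$\langle\ ,\ \rangle$. Since this form is defined over $\Q$, we get
$a\in\mathcal R\otimes\Q_l$. By Lemma \ref{KeyLemma} and (\ref{Identities}), we may
assume that $\rho a=0$ without changing $\gamma(a)$.

The Mayer--Vietoris spectral sequence $E_1^{s,t}=H^t(X^{(s+1)})\Rightarrow H^{s+t}(Y)$
degenerates at $E_2$. Indeed, one can spread out $Y$ and specialize it to a finite
field, where $E_1^{s,t}$ is pure of weight $t$ \cite{WeilII}. Hence $a=c|_A$ for some
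$c\in H^2(Y)=H^2(\X)$. By (\ref{Kummer}), $\partial(x-\kappa\cup c)=0$.
So $x-\kappa\cup c$ extends to $\X$, and its image in $H^3(X_{\Kb})$ is $\bar x$.
\end{proof}

This completes the proofs of Theorems \ref{MainTheorem} and \ref{TheoremBound}.

\section{A $p$-adic analogue}
\label{SectionPadic}

Let $F$ be finite, and $K_0=W(F)[1/p]$. For a proper strictly semistable model,
Mokrane \cite{Mokrane} (see also \cite{Nakkajima}) constructed a weight spectral
sequence converging to log crystalline cohomology. We take coefficients in $K_0$.
The $E_1$-terms, $d_1$ and $N$ are then described as in \S\ref{SectionWSS}, with
crystalline cohomology in place of $l$-adic cohomology. The sequence degenerates
at $E_2$ and induces the filtration by Frobenius weights.
The following is \cite[Theorem 5.1]{Ito} without projectivity.

\begin{thm}
\label{MainTheoremPadic}
Let $\X$ be a proper strictly semistable model of a threefold $X$, such that
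$\rho(X_i)=b_2(X_i)$ for all $i$. Then, in Mokrane's spectral sequence,
$N^r:E_2^{-r,w+r}\to E_2^{r,w-r}$ is bijective for all $r\geq0$ and all $w$.
\end{thm}

\begin{proof}
For $(r,w)\neq(1,3)$ and projective models, the assertion needs no condition on
the components (\cite[\S\S5--6]{Mokrane}, as used in the proof of
\cite[Theorem 5.1]{Ito}). By Tsuji's comparison theorem \cite{Tsuji}, after a finite
extension of scalars the $(\varphi,N)$-module of $\X$ is a direct summand of that of
a semistable alteration, up to rescaling $N$. This settles these pairs $(r,w)$.

Let $(r,w)=(1,3)$, and let $A,B,C,D$ denote $X^{(1)},\dots,X^{(4)}$. After an
unramified extension, their components and N\'eron--Severi groups are defined over $F$.
In either cohomology theory, $N:E_2^{-1,4}\to E_2^{1,2}$ is induced by the identity of
$H^2(B)\oplus H^0(D)$, and its source and target are dual to each other.
Up to signs, the boundaries in the source are the pairs $(\tau c,\rho c)$ with
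$c\in H^0(C)$. The boundaries in the target are the sums of such a pair and a pair
$(\rho a,0)$ with $a\in H^2(A)$. The pair $(\rho a,0)$ is a cycle in the source exactly
when $\tau\rho a=0$. So $N$ is bijective if and only if
\begin{equation}
\label{Criterion}
\Ker\tau\cap\rho H^2(A)\ \subset\ \tau\big(\Ker(\rho:H^0(C)\to H^0(D))\big).
\end{equation}

The $l$-adic and crystalline Betti numbers of a proper smooth variety agree
(\cite{KM}, \cite{CLS}). In both theories the cycle map on $NS_\Q$ is injective after
extension of scalars, and compatible with intersection numbers \cite{Gros}.
Hence $H^2(A)$ is spanned by $NS(A)$ in both. The left hand side of (\ref{Criterion})
is therefore obtained by extension of scalars from the radical of the intersection
form on $\rho NS_\Q(A)\subset NS_\Q(B)$. The right hand side also comes from a subspace
of $NS_\Q(B)$ which does not depend on the theory. So (\ref{Criterion}) holds in
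crystalline cohomology if and only if it holds in $l$-adic cohomology.
There it holds by Theorem \ref{MainTheorem}.
\end{proof}

\end{document}
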